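\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theo_nn}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cdim}{centdim}
\DeclareMathOperator{\Z}{Z}

\begin{document}

\title[Subanalytic subsets in codimension two]{Overconvergent subanalytic subsets of Berkovich spaces are semianalytic in codimension two}
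\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Martin proved that overconvergent subanalytic subsets of a quasi-smooth strictly analytic surface over an algebraically closed field are locally semianalytic. We show that on any good analytic space, over any complete non-archimedean field, such a subset is semianalytic outside a set of codimension at least three. All these subsets are semianalytic at a given point if and only if its local ring has dimension at most two. On strictly affinoid surfaces we also remove the overconvergence hypothesis: every image of a semianalytic set under an affinoid morphism is a finite union of semianalytic subsets of affinoid domains. We deduce that strongly subanalytic subsets of surfaces are semianalytic locally for the $G$-topology.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivations}
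Let $k$ be a complete non-archimedean field. A subset of a $k$-affinoid space is \emph{semianalytic} if it can be described by finitely many inequalities between absolute values of analytic functions. This property does not survive direct images. The standard counterexample, which goes back to Osgood \cite{Osg}, is the cone in three-space parametrized by $(a,at,a\theta(t))$, with $\theta$ transcendental. It fails to be semianalytic at its vertex only.

In real analytic geometry this example is typical. By a theorem of \L ojasiewicz, subanalytic curves and subanalytic subsets of smooth surfaces are semianalytic \cite[Theorem 6.1]{BM}. Paw\l ucki proved that the points where a subanalytic set $S$ is not semianalytic form a subanalytic set of dimension at most $\dim S-2$ \cite{Paw,BCR}. Our aim is to find out where a subanalytic subset of a Berkovich space can fail to be semianalytic.

\subsection*{Overconvergent subanalytic sets}
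Write $\B_r$ for the closed disc of radius $r$, and $\B=\B_1$. A subset of an affinoid space $X$ is \emph{overconvergent subanalytic} if it is the projection of $T\cap(X\times\B^n)$, where $T$ is semianalytic in $X\times\B_r^n$ for some $r>1$. Schoutens introduced these sets \cite{Sch_sub}, following the $p$-adic work of Denef and van den Dries \cite{DD}. Martin showed that they are local for the Berkovich topology, and proved the following.

\begin{theo_nn}[{\cite[Theorem 3.12]{Mar}}]
Suppose that $k$ is algebraically closed and non-trivially valued. On a good, quasi-smooth, strictly $k$-analytic space of dimension $2$, the overconvergent subanalytic subsets are the locally semianalytic ones.
\end{theo_nn}

Two earlier statements about the plane, in characteristic $0$, concerned larger classes. Schoutens \cite{Sch_plane} stated that strongly subanalytic sets (for which $T$ is only semianalytic $G$-locally) are $G$-locally semianalytic. Martin showed that the proof rests on false results. Gardener and Schoutens \cite{GS} considered images of arbitrary affinoid morphisms, but Lipshitz and Robinson \cite{LR05} disproved the flattening theorem that they used.

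Lipshitz and Robinson also studied Lipshitz's subanalytic sets in the plane \cite{LR96} and on curves and surfaces \cite{LR99}. They work with separated power series, and their notion of a semianalytic set is weaker than all those used below. In arbitrary dimension, images of analytic morphisms have been described by quantifier elimination \cite{CL17}, and by flattening and stratification \cite{Duc21,Duc23,FF}.

\subsection*{Results of this text}
Let $N(S)$ be the set of points that have no affinoid neighbourhood in which $S$ is semianalytic. In the first two theorems $k$ is arbitrary, possibly imperfect or trivially valued. The space $X$ may be singular, and need not be strictly analytic.

\begin{theo_nn}[\ref{codim}]
Let $S$ be an overconvergent subanalytic subset of a $k$-affinoid space $X$. Then $N(S)$ is contained in a compact overconvergent subanalytic set $F$ with
\[\dim F\leq\min(\dim X-3,\ \dim S-2).\]
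\end{theo_nn}

The bound is optimal for all values of $\dim X$ and $\dim S$ (remark \ref{optimal}). When $\dim X\leq2$ the set $F$ is empty, so Martin's theorem holds with no assumption on the field or on the singularities. When $\dim X=3$, it is a finite set of rigid points. We can also say exactly which points may occur.

\begin{theo_nn}[\ref{pointwise}]
Let $x$ be a point of a good $k$-analytic space $X$. Every overconvergent subanalytic subset of $X$ is semianalytic at $x$ if and only if $\dim\cO_{X,x}\leq2$.
\end{theo_nn}

On surfaces we then drop overconvergence.

\begin{theo_nn}[\ref{images} and \ref{strong}]
Let $k$ be non-trivially valued, and let $X$ be a strictly $k$-affinoid space of dimension at most $2$.
\begin{enumerate}
\item If $\varphi:Y\to X$ is any morphism of strictly affinoid spaces and $T\subset Y$ is semianalytic, then $\varphi(T)$ is a finite union of semianalytic subsets of affinoid domains of $X$.
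\item A subset of $X$ is strongly subanalytic if and only if it is locally strongly subanalytic, if and only if it is $G$-locally semianalytic.
\end{enumerate}
\end{theo_nn}

Part (2) proves the statement of \cite{Sch_plane} recalled above, on every surface and in every characteristic. For surfaces, it also settles the comparison of strongly and locally strongly subanalytic sets left open in \cite[\S2.1]{Mar}. Both parts fail on every strictly affinoid space of dimension at least $3$.

\subsection*{Ideas behind the proofs}
By \cite{Mar}, an overconvergent subanalytic set is built from semianalytic subsets of towers of local blow-ups $Y\to X$. Let $y\in Y$ lie above $x$. Call a function on $Y$ \emph{tame} at $y$ if it divides a non-zero element of $\cO_{X,x}$. On a normal space which is algebraic over $X$, we show that a tame function is, \'etale locally, the product of a unit and an algebraic function. So if all the functions in the tower are tame, the whole situation is algebraic over $\cO_{X,x}$, and the image is semianalytic at $x$. Tameness can only fail if a divisor which is not exceptional has a fibre of positive dimension over $x$. This happens in codimension at least three in $X$. No resolution of singularities is needed.

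Without overconvergence, quasi-\'etale morphisms appear in the towers. On a surface they can be handled by Galois descent, because at most one germ of curve passes through a non-rigid point.

\subsection*{Organisation of the paper}
Section \ref{section1} recalls the results we use and proves the bound $\dim S-2$. Section \ref{section2} proves the bound $\dim X-3$ and the pointwise criterion. Section \ref{section3} treats surfaces without overconvergence.

\subsection*{Contribution of this text}
The towers of blow-ups, the compactness arguments and the idea of writing a function as a unit times an algebraic function come from \cite{Mar}, which builds on \cite{Sch_sub,Sch_plane}. Proposition \ref{algebraization} replaces \cite[Lemmas 3.5 and 3.11]{Mar}, which deal with the blow-up of a smooth point of a surface. Proposition \ref{osgood} adapts Osgood's example to an arbitrary local ring. Section \ref{section3} depends on the quantifier elimination of Cluckers and Lipshitz \cite{CL17}.

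We do not decide whether $N(S)$ is itself overconvergent subanalytic when $\dim X\geq4$, which would be the full analogue of Paw\l ucki's theorem.

\section{Constructible data and dimension}\label{section1}

\subsection{Conventions and known results}
Analytic spaces are good and Hausdorff. Sections \ref{section1} and \ref{section2} are valid in each of two settings.
\begin{itemize}
\item In the \emph{strict} setting, $k$ is non-trivially valued, $\Lambda=\sqrt{|k^\times|}$, and all affinoid spaces, domains and neighbourhoods are strictly affinoid.
\item In the \emph{non-strict} setting of \cite[\S1.6]{Mar}, $k$ is arbitrary and $\Lambda=\mathbb{R}_{>0}$.
\end{itemize}
Radii are taken in $\Lambda$, and $\Z(f)$ denotes the zero locus of $f$.

A subset of an affinoid space $X$ is semianalytic if it is a finite boolean combination of sets $\{|f|\leq\lambda|g|\}$ with $f,g\in\cO(X)$ and $\lambda\in\Lambda$. In the strict setting one can always take $\lambda=1$. If $\cY$ is an affine $\cO(X)$-scheme of finite type, \emph{semialgebraic} subsets of $\cY^\an$ are defined in the same way with $f,g\in\cO(\cY)$.

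A subset $S$ of an analytic space is \emph{semianalytic at $x$} if $S\cap V$ is semianalytic in some affinoid neighbourhood $V$ of $x$. It is \emph{locally semianalytic} if $N(S)=\emptyset$. It is overconvergent subanalytic if it is so in an affinoid neighbourhood of each point; on an affinoid space this agrees with the earlier definition \cite[Proposition 1.42]{Mar}.

\begin{theo}[{\cite[1.36, 1.37, 1.45, 1.48 and \S1.6]{Mar}}]\label{martin}
Let $X$ be an affinoid space.
\begin{enumerate}
\item The overconvergent subanalytic subsets of $X$ form a boolean algebra, which contains the locally semianalytic subsets.
\item Let $\varphi:Y\to X$ be a morphism of affinoid spaces and $K\subset\Int(Y/X)$ an affinoid domain. If $T\subset Y$ is overconvergent subanalytic, so is $\varphi(T\cap K)$.
\item Every overconvergent subanalytic subset of $X$ is a finite union of sets $\varphi(T)$ of the following form. The morphism $\varphi$ is a composite $X_m\to\dots\to X_0=X$, where
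\[X_i=\cM\bigl(\cO(X_{i-1})\{r_i^{-1}t_i\}/(f_i-t_ig_i)\bigr),\qquad f_i,g_i\in\cO(X_{i-1}).\]
The set $T\subset X_m$ is semianalytic, and there are $s_i<r_i$ such that $g_i\neq0$ and $|t_i|\leq s_i$ on $T$ for all $i$.
\end{enumerate}
\end{theo}

A pair $(\varphi,T)$ as in (3) is called a \emph{constructible datum}. The affinoid domain of $X_m$ defined by the inequalities $|t_i|\leq s_i$ lies in $\Int(X_m/X)$. The morphism $\varphi$ identifies $X_m\setminus\Z(g_1\cdots g_m)$ with an analytic domain of $X$.

For a point $x$, let $d_k(x)$ be the sum of the residual transcendence degree of $\cH(x)$ over $k$ and the rational rank of $|\cH(x)^\times|/|k^\times|$. For any subset $S$ we put $\dim S=\sup_{x\in S}d_k(x)$. This is the usual dimension for analytic spaces, and a set of negative dimension is empty. We use the following facts.

\begin{itemize}
\item[(F1)] A non-empty analytic domain of an irreducible affinoid space $D$ has dimension $\dim D$. A semianalytic set is a finite union of semianalytic sets, each an analytic domain of an irreducible Zariski closed subset. Hence it has the same dimension as its Zariski closure. If $y$ lies above $x$, then $d_k(y)=d_k(x)+d_{\cH(x)}(y)$.
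\item[(F2)] The set of points at which a morphism $Y\to X$ has relative dimension at least $e$ is Zariski closed \cite[Th\'eor\`eme 4.9]{Duc07}. If the relative dimension at $y$ is $0$ and $y\in\Int(Y/X)$, the morphism is \emph{finite at $y$}: it induces a finite morphism between arbitrarily small affinoid neighbourhoods of $y$ and of its image \cite[Corollary 3.1.10]{Ber93}.
\item[(F3)] Let $\cdim(X,x)$ be the least dimension of a Zariski closed subset containing $x$ in an affinoid neighbourhood of $x$. Then \cite[Corollary 3.2.9]{Duc18}
\[\cdim(X,x)+\dim\cO_{X,x}=\dim_xX.\]
\item[(F4)] Affinoid algebras are excellent. The rings $\cO_{X,x}$ are excellent and henselian. If $\cY$ is of finite type over an affinoid algebra, the maps of local rings induced by $\cY^\an\to\cY$ are regular. See \cite[Theorem 2.1.5]{Ber93} and \cite[Th\'eor\`emes 2.13 and 3.3]{Duc09}.
\item[(F5)] If $X$ is affinoid and $\cY$ is affine of finite type over $\cO(X)$, the image in $X$ of a semialgebraic subset of $\cY^\an$ is semianalytic \cite[2.5]{Duc03}. In particular, finite morphisms of affinoid spaces send semianalytic sets to semianalytic sets.
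\end{itemize}

\subsection{Where a constructible datum is finite}

\begin{lemma}\label{compact}
Let $\varphi:Y\to X$ be a morphism of affinoid spaces, $T\subset K\subset Y$ with $K$ compact, and $x\in X$. Suppose that each $y\in K$ above $x$ has a neighbourhood $W$ such that $\varphi(T\cap W)$ is semianalytic at $x$. Then $\varphi(T)$ is semianalytic at $x$.
\end{lemma}

\begin{proof}
The interiors of finitely many such neighbourhoods $W_j$ cover $K\cap\varphi^{-1}(x)$. The rest of $K$ has a compact image which misses $x$. So $\varphi(T)$ coincides with $\bigcup_j\varphi(T\cap W_j)$ near $x$.
\end{proof}

\begin{lemma}\label{fibre}
Let $\varphi:Y\to X$ be a morphism of affinoid spaces and $K\subset\Int(Y/X)$ an affinoid domain. Let $g\in\cO(Y)$ be such that $\varphi$ identifies $Y\setminus\Z(g)$ with an analytic domain of $X$. Let $D\not\subset\Z(g)$ be an irreducible Zariski closed subset of $Y$. There is a compact overconvergent subanalytic set $F_D\subset X$, with $\dim F_D\leq\dim D-2$, such that $D\to X$ is finite at every point of $(D\cap K)\setminus\varphi^{-1}(F_D)$.
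\end{lemma}

\begin{proof}
Let $D^+$ be the Zariski closed set where $D\to X$ has positive relative dimension, and put $F_D=\varphi(D^+\cap K)$. By theorem \ref{martin} (2) and (F2), only the dimension has to be checked. We have $D^+\subset D\cap\Z(g)$, so $\dim D^+\leq\dim D-1$. If $x\in F_D$, then $D^+$ contains an irreducible component of positive dimension of the fibre $D_x$, hence a point $y$ with $d_{\cH(x)}(y)\geq1$. Thus $d_k(x)\leq d_k(y)-1\leq\dim D-2$.
\end{proof}

\begin{prop}\label{firstbound}
Let $S$ be an overconvergent subanalytic subset of an affinoid space $X$.
\begin{enumerate}
\item $N(S)$ is contained in a compact overconvergent subanalytic set of dimension at most $\dim S-2$.
\item For every $x\in S$ we have $\cdim(X,x)\leq\dim S$.
\item If $\dim S\leq0$, then $S$ is a finite set of rigid points.
\end{enumerate}
\end{prop}

\begin{proof}
By theorem \ref{martin} (3) and (F1), we may assume that $S=\varphi(T)$ for a constructible datum in which $T$ is a non-empty analytic domain of an irreducible Zariski closed set $D\subset X_m$. As $\varphi$ preserves the completed residue fields at the points of $T$, we have $\dim D=\dim T=\dim S$. This gives (3). By (F2), $D\to X$ is finite at every point of $T$, which gives (2).

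Apply lemma \ref{fibre} with $K=\{|t_i|\leq s_i\text{ for all }i\}$ and $g=g_1\cdots g_m$. By (F5) and lemma \ref{compact}, $S$ is semianalytic at every point outside $F_D$. This gives (1).
\end{proof}

\section{The non-semianalytic locus}\label{section2}

\subsection{Algebraization of tame functions}
Let $B\to C$ be a regular local homomorphism of noetherian local rings, with $B$ excellent and $C$ henselian. Let $\kappa_B\subset\kappa_C$ be the residue fields, and $\kappa'$ the separable closure of $\kappa_B$ in $\kappa_C$. Let $B'$ be the henselian ind-\'etale local $B$-algebra with residue field $\kappa'$. It is noetherian, and $B\to C$ factors through a faithfully flat map $B'\to C$.

\begin{lemma}\label{primes}
With this notation:
\begin{enumerate}
\item for every prime ideal $\fq$ of $B'$, the ideal $\fq C$ is prime;
\item if $C$ is normal and $h\in C$ divides a non-zero element of $B$, then $hC$ is generated by an element of $B'$.
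\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\fp=\fq\cap B$, and let $E$ be the normalization of $B/\fp$. It is finite over $B$, so $E\otimes_BB'$ is a finite product of local rings $E_j$. Each $E_j\otimes_{B'}C$ is a direct factor of $E\otimes_BC$, hence is normal because $B\to C$ is regular. It is also local: it is finite over $C$, and $L\otimes_{\kappa'}\kappa_C$ is local for every finite extension $L$ of $\kappa'$, since $\kappa'$ is separably closed in $\kappa_C$. So $E_j\otimes_{B'}C$ is a domain, and so is its subring $E_j$.

The kernels of the maps $B'\to E_j$ are therefore prime, and their intersection is $\fp B'$. As $B'$ is ind-\'etale over $B$, the prime $\fq$ is minimal over $\fp B'$, so it is one of these kernels. By flatness $C/\fq C$ embeds in the corresponding domain $E_j\otimes_{B'}C$.

(2) The ring $B'$ is normal by descent. Suppose that $h$ divides $a\in B\setminus\{0\}$, and let $Q$ be a prime of height one of $C$ containing $h$. The prime $\fq=Q\cap B'$ contains $a$, and has height one by going down. By (1), $Q=\fq C$. Moreover $Q$ is the only associated prime of $C/\fq^{(e)}C$ for $e\geq1$ \cite[Theorem 23.2]{Mat}, so the symbolic powers satisfy $\fq^{(e)}C=Q^{(e)}$.

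Write $hC=\bigcap Q^{(e_Q)}$ and put $I=\bigcap(Q\cap B')^{(e_Q)}$. By flatness $IC=hC$. Since $C$ is local, one of the generators of $I$ generates $hC$.
\end{proof}

Let $x$ be a point of an affinoid space $X$, and $R=\cO_{X,x}$. An affine $R$-scheme of finite type $\cY$ comes from an $\cO(V)$-scheme $\cY_V$, for some affinoid neighbourhood $V$ of $x$. For a point $y\in\cY_V^\an$ above $x$, this defines a germ $(\cY^\an,y)$.

\begin{defi}
Let $\varphi:Y\to X$ be a morphism and $y$ a point above $x$. The germ $(Y,y)$ is \emph{algebraic} if it is isomorphic over $(X,x)$ to a germ $(\cY^\an,y)$ as above. We then call $\cY$ a \emph{model} of it. A function is \emph{tame} at $y$ if it divides, in $\cO_{Y,y}$, a non-zero element of the image of $R$.
\end{defi}

Given a model, let $C=\cO_{Y,y}$ and let $B$ be the local ring of $\cY$ at the image of $y$. The residue field of $B$ is dense in $\cH(y)$. The map $B\to C$ is regular. This follows from (F4) for the schemes $\cY_V$ by passing to the limit, since every finite $B$-algebra descends to some $V$ and the transition maps are flat.

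\begin{prop}\label{algebraization}
Let $\varphi:Y\to X$ be a morphism of affinoid spaces with $Y$ normal and connected. Let $y$ be a point above $x$ such that $(Y,y)$ is algebraic.
\begin{enumerate}
\item Given finitely many functions tame at $y$, there is a model $\cY$ such that each of them is the product of a unit of $\cO_{Y,y}$ and an element of $\cO(\cY)$.
\item Let $f,g\in\cO(Y)$, with $g$ tame at $y$ and $f$ tame at $y$ or zero. Let $\mathcal{Z}$ be the normalization of $\Spec\cO(Y)[f/g]$. Then the germ of $\mathcal{Z}^\an$ at any point above $y$ is algebraic over $(X,x)$.
\item Let $T\subset Y$ be a semianalytic set defined by functions that are tame at $y$ or zero. Then $y$ has a neighbourhood $W$ such that $\varphi(T\cap W)$ is semianalytic at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Start with any model $\cY$ and apply lemma \ref{primes} (2) to $B\to C$. The resulting elements of $B'$ come from functions on an affine \'etale $\cY$-scheme $\cY'$. The map $\cO(\cY')\to B'\to C$ is a section near $y$ of the \'etale morphism $\cY'^{\an}\to\cY^\an$. Such a section is an open immersion, so $\cY'$ is again a model.

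(2) Choose a model $\cY$ with $f=uf'$ and $g=vg'$, where $u,v\in C^\times$ and $f',g'\in\cO(\cY)$. The ring $B$ is normal by descent, so we may shrink $\cY$ to make it normal and integral. The normalization $\mathcal{Z}'$ of $\Spec\cO(\cY)[f'/g']$ is of finite type over $R$.

We have $C[f/g]=C[f'/g']$ in the fraction field of $C$. The maps $\cO(Y)\to C$ and $\cO(\cY)\to C$ are regular, and normalization commutes with regular base change. So both $\mathcal{Z}\otimes_{\cO(Y)}C$ and $\mathcal{Z}'\otimes_{\cO(\cY)}C$ are the normalization of $\Spec C[f/g]$. The isomorphism between them extends over an affinoid neighbourhood of $y$, above which it identifies $\mathcal{Z}^\an$ with $\mathcal{Z}'^{\an}$.

(3) Apply (1) to the non-zero functions defining $T$. For each unit $u$ that appears, there is $v\in B$ with $|(u-v)(y)|<|u(y)|$, and then $|u|=|v|$ near $y$. After shrinking $\cY$ we have $v\in\cO(\cY)$. So for $V$ small enough, $T$ coincides near $y$ with a semialgebraic subset of $\cY_V^\an$. The point $y$ has a basis of semialgebraic neighbourhoods $W$ in $\cY_V^\an$. For small $W$ the set $T\cap W$ is semialgebraic, and (F5) applies.
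\end{proof}

\subsection{Blowing up and normalizing}

\begin{theo}\label{codim}
Let $S$ be an overconvergent subanalytic subset of an affinoid space $X$. Then $N(S)$ is contained in a compact overconvergent subanalytic set $F$ with $\dim F\leq\min(\dim X-3,\dim S-2)$.
\end{theo}

\begin{proof}
It is enough to find $F$ with $\dim F\leq\dim X-3$, since we can intersect it with the set given by proposition \ref{firstbound} (1). We may assume that $S=\varphi(T)$ for a constructible datum, and we use the notation of theorem \ref{martin} (3).

\emph{Step 1: reduction to a normal tower.} Consider the towers $Y_m\to\dots\to Y_0$ lying over $X_m\to\dots\to X_0$ that are built as follows. The space $Y_0$ is a connected component of the normalization of $X$. If $g_i$ is non-zero in $\cO(Y_{i-1})$, let $\mathcal{Z}_i$ be the normalization of $\Spec\cO(Y_{i-1})[f_i/g_i]$, put $t_i=f_i/g_i$, and let $Y_i$ be a connected component of $\{|t_i|\leq r_i\}\subset\mathcal{Z}_i^\an$. The space $Y_i$ is finite over $Y_{i-1}\times\B_{r_i}$, so it is affinoid, and it is normal by (F4).

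There are finitely many such towers. Since no $g_i$ vanishes on $T$, every point of $T$ lifts to one of them. If $\nu:Y_0\to X$ is the finite map and $S'\subset Y_0$, then $N(\nu(S'))\subset\nu(N(S'))$ by (F5) and lemma \ref{compact}. Also $\nu$ preserves dimensions and overconvergent subanalytic sets. So we may assume that $X=Y_0$ and that $T$ is a semianalytic subset of $Y_m$.

Put $n=\dim X$, $G_i=g_1\cdots g_i$ and $K_i=\{|t_j|\leq s_j\text{ for }j\leq i\}\subset Y_i$. Then $K_i\subset\Int(Y_i/X)$ and $T\subset K_m$. By induction, $G_i$ is non-zero in the domain $\cO(Y_i)$, and $Y_i\setminus\Z(G_i)$ is identified with an analytic domain of $X$. In particular $Y_i$ is irreducible of dimension $n$, and every non-empty open subset of $Y_i$ has an image of dimension $n$ in $X$.

\emph{Step 2: the set $F$.} For $i<m$, let $h_i\in\cO(Y_i)$ be the product of the non-zero functions among $f_{i+1}$ and $g_{i+1}$. Let $h_m\in\cO(Y_m)$ be the product of the non-zero functions occurring in a description of $T$. Let $F$ be the union of the sets $F_D$ of lemma \ref{fibre}, where $0\leq i\leq m$ and $D$ runs through the irreducible components of $\Z(h_i)$ not contained in $\Z(G_i)$. Each $D$ has dimension at most $n-1$, so $\dim F\leq n-3$.

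\emph{Step 3: tameness.} Let $x\notin F$, let $y_m\in K_m$ lie above $x$, and let $y_i\in K_i$ be its images. The ring $R=\cO_{X,x}$ is a domain. The zero locus of a non-zero element of $R$ has dimension less than $n$ near $x$, so $R\to\cO_{Y_i,y_i}$ is injective by the end of step 1.

We prove by induction on $i$ that $h_i$ is tame at $y_i$. By the Nullstellensatz, it suffices to find, for each irreducible component $D$ of $\Z(h_i)$ through $y_i$, a non-zero element of $R$ which vanishes on $D$ near $y_i$.

If $D\subset\Z(G_i)$, then some $g_j$ with $j\leq i$ vanishes on $D$. It divides $h_{j-1}$, which is tame at $y_{j-1}$ by induction, and this provides the element. Otherwise $D\to X$ is finite at $y_i$, because $x\notin F_D$. A neighbourhood of $y_i$ in $D$ then maps onto a Zariski closed subset of dimension at most $n-1$ of an affinoid neighbourhood of $x$. Its ideal is non-zero in $R$, since $\dim_xX=n$.

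\emph{Step 4: conclusion.} The germ $(Y_0,y_0)=(X,x)$ is algebraic. By step 3 and proposition \ref{algebraization} (2), so are $(Y_1,y_1),\dots,(Y_m,y_m)$ in turn. By proposition \ref{algebraization} (3), $y_m$ has a neighbourhood $W$ such that $\varphi(T\cap W)$ is semianalytic at $x$. Lemma \ref{compact} gives $x\notin N(S)$.
\end{proof}

\begin{cor}\label{lowdim}
Let $S$ be an overconvergent subanalytic subset of an analytic space $X$. If $\dim X\leq2$ or $\dim S\leq1$, then $S$ is locally semianalytic. If $\dim X\leq3$ or $\dim S\leq2$, then $N(S)$ is a locally finite set of rigid points.
\end{cor}

\begin{proof}
Apply theorem \ref{codim} and proposition \ref{firstbound} (3) on affinoid neighbourhoods.
\end{proof}

\subsection{Local rings of dimension at least three}
Put $\theta(t)=\sum_{j\geq1}t^{j!}$. This series converges on $\B_r$ for every $r<1$. By Liouville's argument it is transcendental over $\kappa(t)$ for every field $\kappa$.

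\begin{prop}\label{osgood}
Let $X$ be affinoid, and let $x$ be a point such that $R=\cO_{X,x}$ is a domain of dimension $3$. Let $a,b,c\in\cO(X)$ form a system of parameters of $R$, and let $s<1$. The projection $S\subset X$ of
\[D=\Z(b-at,\ c-a\theta(t))\subset X\times\B_s\]
is overconvergent subanalytic, and is not semianalytic at $x$.
\end{prop}

\begin{proof}
The first assertion follows from theorem \ref{martin} (2). Let $\fm$ be the maximal ideal of $R$, $\kappa=R/\fm$ and $n=\dim_xX$. By (F3) we may shrink $X$ so that $\Z(a,b,c)$ has dimension $n-3$. Then $D\cap\Z(a)=\Z(a,b,c)\times\B_s$ has dimension $n-2$. So the irreducible components of $D$ which meet $\Z(a)$ have dimension at most $n-1$. The other components have compact images which miss $x$. Hence $S$ has dimension at most $n-1$ near $x$.

Suppose that $S$ is semianalytic at $x$. By (F1), some non-zero $h\in R$ vanishes on $S$ near $x$. Put $t=b/a$, $u=c/a$ and $\cY=\Spec R[b/a,c/a]$. A system of parameters is analytically independent \cite[Theorem 14.5]{Mat}, so $\cO(\cY)/\fm\cO(\cY)$ is the polynomial ring $\kappa[t,u]$. Let $y\in\cY^\an$ be the point above $x$ where $t=u=0$, and let $B\to C$ be the corresponding map of local rings. It is flat and $C/(\fm,t,u)=\kappa$, so $\widehat B=\widehat C$. The ideal $\fm B$ is prime. It is the radical of $aB$, so $B_{\fm B}$ is a local domain of dimension one.

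Let $\delta=u-\theta(t)\in C$. Near $y$, the set $\Z(\delta)$ maps into $S$, so $\delta$ divides a power of $h$. Let $P=\fm\widehat B+\delta\widehat B$. This is a prime ideal with quotient $\kappa[[t]]$, and $P\cap B=\fm B$ because $\theta$ is transcendental. So $B_{\fm B}$ maps to $\widehat B_P$. In $B_{\fm B}$, the non-zero element $h$ divides a power of $a$. Therefore $\delta$ divides a power of $a$ in $\widehat B_P$. It follows that $P\widehat B_P$ is the radical of $\delta\widehat B_P$, and $P$ has height at most one.

But $P$ strictly contains the prime $\fm\widehat B$, whose quotient is $\kappa[[t,u]]$. This prime is not minimal, since it contains the non-zero-divisor $a$. We have reached a contradiction.
\end{proof}

\begin{theo}\label{pointwise}
Let $x$ be a point of an analytic space $X$. Every overconvergent subanalytic subset of $X$ is semianalytic at $x$ if and only if $\dim\cO_{X,x}\leq2$. In the strict setting, the overconvergent subanalytic subsets of $X$ are the locally semianalytic ones if and only if $\dim X\leq2$.
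\end{theo}

\begin{proof}
Suppose that $x\in N(S)$ for some overconvergent subanalytic set $S$. We may assume that $X$ is affinoid with $\dim X=\dim_xX$. Theorem \ref{codim} and proposition \ref{firstbound} (2), applied to $F$, give $\cdim(X,x)\leq\dim_xX-3$. By (F3), $\dim\cO_{X,x}\geq3$.

Conversely, if $\dim\cO_{X,x}\geq3$, this ring has a quotient which is a domain of dimension $3$. That quotient is the local ring at $x$ of a closed subspace $X'$ of a small affinoid neighbourhood $V$ of $x$. Proposition \ref{osgood} gives an overconvergent subanalytic subset of $X'$, hence of $V$, which is not semianalytic at $x$. Its intersection with an affinoid neighbourhood of $x$ contained in the interior of $V$ is overconvergent subanalytic in $X$, and has the same germ at $x$.

The last assertion follows, since in the strict setting $\dim X=\sup_x\dim\cO_{X,x}$.
\end{proof}

\begin{rem}\label{optimal}
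Let $2\leq e\leq n-1$. Apply proposition \ref{osgood} to $\B^{e-2}\times\B^3$, viewed as a closed subspace of $\B^n$. Take for $a,b,c$ the coordinates of $\B^3$, and for $x$ the Gauss point of $\B^{e-2}\times\{0\}$. We obtain $S\subset\B^n$ with $\dim S=e$ and $\dim N(S)\geq d_k(x)=e-2$. For $e=n-1$, the complement of $S$ has dimension $n$ and the same non-semianalytic locus. So the bound of theorem \ref{codim} is attained for every pair of dimensions for which it is non-negative.
\end{rem}

\section{Subanalytic subsets of surfaces without overconvergence}\label{section3}
From now on we are in the strict setting.

\subsection{Piecewise semianalytic subsets}

\begin{defi}
A subset of an affinoid space $X$ is \emph{piecewise semianalytic} if it is a finite union of semianalytic subsets of affinoid domains of $X$. A \emph{boolean domain} is a finite boolean combination of affinoid domains. A \emph{curve} in $X$ is a Zariski closed subset of dimension at most $1$.
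\end{defi}

Boolean domains of $X$ are semianalytic by the Gerritzen--Grauert theorem. Locally semianalytic sets are piecewise semianalytic by compactness. An affinoid domain is a neighbourhood of each of its rigid points, so a piecewise semianalytic set is semianalytic at every rigid point.

\begin{lemma}\label{unique}
Two curves in an affinoid space which contain a non-rigid point $\eta$ coincide near $\eta$.
\end{lemma}

\begin{proof}
The Zariski closure of $\eta$ is irreducible of positive dimension. It is therefore the only irreducible component through $\eta$ of either curve.
\end{proof}

\begin{lemma}\label{normalform}
Let $X$ be affinoid of dimension at most $2$, $V\subset X$ an affinoid domain, $T\subset V$ a semianalytic set and $\eta\in V$ a non-rigid point. After replacing $X$ by an affinoid neighbourhood of $\eta$, and $V,T$ by their traces, we have
\[T=(\Sigma\setminus C)\cup(\Sigma'\cap C),\]
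where $\Sigma,\Sigma'$ are semianalytic in $X$, and $C$ is either empty or a curve in $V$ containing $\eta$.
\end{lemma}

\begin{proof}
Let $\nu:X'\to X$ be the normalization and $V'=\nu^{-1}(V)$. By (F3), the local ring of $V'$ at a point above $\eta$ is a field or a discrete valuation ring. Let $h$ be $1$ in the first case and a uniformizer in the second. Near that point, each function defining $T$ is zero or the product of a unit and a power of $h$. Outside $\Z(h)$, each inequality defining $T$ is then always true, always false, or equivalent to $|w|\leq1$ or $|w|\geq1$ for an analytic function $w$.

After shrinking $X$, the space $V'$ is a disjoint union of such neighbourhoods, one for each point above $\eta$. We obtain $h\in\cO(V')$ and a boolean domain $E\subset V'$ such that $\Z(h)$ is a curve and $\nu^{-1}(T)$ coincides with $E$ outside $\Z(h)$. Put $C=\nu(\Z(h))$ and $\Sigma=\nu(E)$. The set $E$ is semianalytic in $X'$, so $\Sigma$ is semianalytic in $X$ by (F5). We have $T\setminus C=\Sigma\setminus C$.

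If $\eta\notin C$, shrink $X$ to make $C$ empty. Otherwise the local ring of the reduced curve $C$ at $\eta$ is a field. So near $\eta$, the set $T\cap C$ is defined in $C$ by inequalities between functions on $V$ that are invertible at $\eta$. After shrinking $X$, it is the trace on $C$ of a boolean domain $\Sigma'$.
\end{proof}

For $f,g\in\cO(X)$, we call \emph{blow-up chart} the morphism to $X$ from the spectrum of $\cO(X)\{t\}/(f-tg)$ modulo its $g$-power torsion. Its source has dimension at most $\dim X$.

\begin{prop}\label{stable}
Let $\psi:X'\to X$ be a morphism of affinoid spaces, with $\dim X\leq2$, which is a blow-up chart or is quasi-\'etale. Then $\psi$ sends piecewise semianalytic sets to piecewise semianalytic sets.
\end{prop}

\begin{proof}
Let $T$ be semianalytic in an affinoid domain $V$ of $X'$, and let $w\in V$. By compactness of $V$, we may freely shrink $V$ around $w$ and $X$ around $x=\psi(w)$.

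We can then view $V$ as an affinoid domain of an affinoid space $W$ over $X$, with $w\in\Int(W/X)$. For a blow-up chart, define $W$ in the same way as $X'$, with a radius $r>1$ for $t$. In the quasi-\'etale case, $V$ is near $w$ an affinoid domain of an \'etale $X$-space \cite[Theorem 5.4.6]{Duc18}, so we can take $W$ finite \'etale over $X$. We still write $\psi$ for $W\to X$.

Suppose that $T$ is semianalytic at $w$ as a subset of $W$. For a small affinoid neighbourhood $U$ of $w$ in $W$, the set $\psi(T\cap U)$ is then overconvergent subanalytic by theorem \ref{martin}. It is locally semianalytic by corollary \ref{lowdim}, and we are done. This covers the case of a rigid point, so assume that $w$ is not rigid.

\emph{Blow-up charts.} If $g(w)\neq0$, then $W\to X$ is a local isomorphism at $w$ and the result is clear. If $g(w)=0$, then $\Z(g)$ is a curve in $W$ through $w$. Apply lemma \ref{normalform} to $V\subset W$. By lemma \ref{unique}, $C$ is empty or coincides with $V\cap\Z(g)$ near $w$. So $T$ is semianalytic at $w$ in $W$.

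\emph{Quasi-\'etale morphisms.} Take a Galois closure of $\cH(w)/\cH(x)$ and use \cite[Theorem 3.4.1]{Ber93}. After pulling back $V$ and $T$, we may assume that $W\to X$ is a Galois cover with group $G$, and that $w$ is the only point above $x$. The preimages of the neighbourhoods of $x$ then form a basis of neighbourhoods of $w$. Write $T=(\Sigma\setminus C)\cup(\Sigma'\cap C)$ as in lemma \ref{normalform}, with $\Sigma,\Sigma'$ semianalytic in $W$. We may assume that $w\in C$.

For $\sigma\in G$, the set $\sigma C$ is a curve in $\sigma V$ through $w$. By lemma \ref{unique}, after shrinking $X$ we have $\sigma C\cap\tau V=\tau C\cap\sigma V$ for all $\sigma,\tau\in G$. Being Zariski closed is local for the $G$-topology. So $C'=\bigcup_\sigma\sigma C$ is Zariski closed in $\bigcup_\sigma\sigma V=\psi^{-1}(\psi(V))$, and $C=C'\cap V$.

As $\psi$ is flat, $\psi(V)$ is a finite union of affinoid domains $X_j$ of $X$ \cite[Corollary 5.11]{BL}. The traces of $C'$, $V$, $\Sigma$ and $\Sigma'$ on the affinoid space $\psi^{-1}(X_j)$ are semianalytic, hence so is the trace of $T$. By (F5), $\psi(T)\cap X_j$ is semianalytic in $X_j$.
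\end{proof}

\subsection{Images of arbitrary morphisms}
Fix a complete algebraically closed extension $\Omega$ of $k$ into which $\cH(x)$ embeds over $k$ for every point $x$ of every unit polydisc. Then $Y(\Omega)\to Y$ is surjective for every affinoid space $Y$. Write $\Omega^\circ$ for the valuation ring and $\Omega^{\circ\circ}$ for its maximal ideal.

Cluckers and Lipshitz define \emph{henselian functions} over $k$ in \cite[\S3.2]{CL17}. We only need the following property. Such a function is a coordinate of a map
\[(\Omega^\circ)^m\times(\Omega^{\circ\circ})^n\to(\Omega^\circ)^M\times(\Omega^{\circ\circ})^N\]
which sends $\xi$ to the unique solution $z$, in the target, of a system of $M+N$ equations belonging to $k^\circ\{\xi,z\}$. The Jacobian determinant $J$ of the system with respect to $z$ has absolute value $1$ at this solution.

\begin{theo}[{\cite[\S3.4]{CL17}, with \cite[Theorem 4.5.15]{CL11}}]\label{CL}
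The field $\Omega$ eliminates quantifiers in the language of valued fields with inverse, expanded by symbols for the restricted power series over $k^\circ$ and for the henselian functions over $k$. All functions are extended by zero outside their domains.
\end{theo}

The next proposition is a geometric form of this theorem. For $T=Y$, Ducros obtains a similar description by flattening \cite{Duc21}.

\begin{prop}\label{structure}
Let $\varphi:Y\to X$ be a morphism of affinoid spaces and $T\subset Y$ a semianalytic set. Then $\varphi(T)$ is a finite union of sets $\psi(T')$, where $\psi:X'\to X$ is a composite of blow-up charts and quasi-\'etale morphisms of affinoid spaces, and $T'\subset X'$ is semianalytic.
\end{prop}

\begin{proof}
Embed $X$ in a unit polydisc. By theorem \ref{CL}, the set $\varphi(T(\Omega))$ is defined by a quantifier-free formula. We evaluate its terms from the inside out. At each stage we have finitely many pairs $(\psi,T')$ as in the statement, such that the sets $\psi(T'(\Omega))$ cover $X(\Omega)$. On each $T'(\Omega)$, every term already treated is a quotient $f/g$, with $f,g\in\cO(X')$ and $g$ nowhere zero on $T'$. We start with $X'=T'=X$.

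For the field operations it is enough to split $T'$ according to the vanishing of a numerator. For any other function symbol, split $T'$ according to whether the arguments lie in its domain, which is a semianalytic condition. Where they do not, the value is $0$. Where they do, each argument $f/g$ satisfies $|f|\leq|g|\neq0$. So this part of $T'$ lifts to a composite of blow-up charts on which the arguments become analytic functions bounded by $1$.

A restricted power series in these arguments is then an analytic function. For a henselian function, pass to the affinoid space defined in $X'\times\B^{M+N}$ by the system and by $|J|=1$. It is quasi-\'etale over $X'$. Pull $T'$ back, and require the last $N$ coordinates to have absolute value less than $1$. The henselian function is now a coordinate.

At the end, the formula is a semianalytic condition on each $T'$, and we impose it. This gives the required equality on $\Omega$-points. Taking images in $X$ finishes the proof.
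\end{proof}

\begin{theo}\label{images}
Let $\varphi:Y\to X$ be a morphism of affinoid spaces with $\dim X\leq2$. The image of every semianalytic subset of $Y$ is piecewise semianalytic.
\end{theo}

\begin{proof}
All the spaces in the composites of proposition \ref{structure} have dimension at most $2$. Apply proposition \ref{stable} to each morphism in turn.
\end{proof}

\subsection{Strongly subanalytic subsets}
We use the terminology of \cite[\S2.1]{Mar}. A subset of a compact space is \emph{rigid-semianalytic} if it is semianalytic on each member of a finite covering by affinoid domains. A subset of an affinoid space $X$ is \emph{strongly subanalytic} if it is the projection of $T\cap(X\times\B^n)$, with $T$ rigid-semianalytic in $X\times\B_r^n$ for some $r>1$. It is \emph{locally strongly subanalytic} (resp.\ \emph{$G$-overconvergent subanalytic}) if it is strongly (resp.\ overconvergent) subanalytic on each member of a finite affinoid covering.

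\begin{lemma}\label{generic}
Let $\varphi:Y\to X$ be a morphism of affinoid spaces with $\dim X\leq2$, and let $T\subset Y$ be semianalytic. There is a Zariski closed set $Q\subset Y$ with $\dim\varphi(Q)\leq1$, such that $\varphi(T\cap U)$ is a boolean domain of $X$ for every affinoid domain $U\subset Y\setminus Q$.
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are reduced. We may also assume that $T$ is defined, inside a reduced irreducible closed subspace $D$, by finitely many conditions $|a_j|\leq|b_j|\neq0$ or $|a_j|<|b_j|$, with $h=\prod b_j$ non-zero on $D$. Let $e=\dim D$. If $e\leq1$, take $Q=D$.

Otherwise let $Y'\subset D\times\prod_j\PP^1$ be the Zariski closure of the graph of $(a_j/b_j)_j$, let $p:Y'\to Y$ be the projection, and put $H=\Z(h)\subset Y'$. The morphism $p$ is proper, $Y'$ has pure dimension $e$, and $\dim H\leq e-1$. We have $T=p(E\setminus H)$ for a boolean domain $E$ of $Y'$.

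Let $Q'$ be the union of the non-flat locus of $Y'\to X$ and the locus where $H\to X$ has relative dimension at least $e-2$. The first is Zariski closed, and has no point above any $x$ with $d_k(x)=\dim_xX$ \cite[Theorems 10.3.2 and 10.3.7]{Duc18}. The second is Zariski closed, with image of dimension at most $1$, by (F1) and (F2). So $Q=p(Q')$ is Zariski closed and $\dim\varphi(Q)\leq1$.

Let $U\subset Y\setminus Q$ be an affinoid domain and $U'=p^{-1}(U)$. The morphism $U'\to X$ is flat, and its fibres have dimension at least $e-2$ at every point. So $H$ contains no non-empty analytic domain of a fibre. Hence $\varphi(T\cap U)$ is the image of $E\cap U'$.

By \cite[Theorem 5.2]{BL}, $U'\to X$ has a flat formal model on which $E\cap U'$ is the preimage, under reduction, of a constructible subset $E_s$ of the special fibre. For $x\in X$, the base change of this model to $\cH(x)^\circ$ is flat, so its reduction map is surjective. Thus $x$ lies in the image of $E\cap U'$ if and only if its reduction lies in the image of $E_s$. That image is constructible by Chevalley's theorem, so its preimage in $X$ is a boolean domain.
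\end{proof}

\begin{theo}\label{strong}
On an affinoid space $X$ of dimension at most $2$, the rigid-semianalytic, $G$-overconvergent subanalytic, strongly subanalytic and locally strongly subanalytic subsets are the same.
\end{theo}

\begin{proof}
The first class is contained in the second and the third, and these are contained in the fourth. So it suffices to show that a strongly subanalytic set $S$ is rigid-semianalytic. Let $\pi:P=X\times(\PP^1)^n\to X$ be the projection. We have $S=\pi(T)$, where $T\subset X\times\B^n$ is rigid-semianalytic in $X\times\B_r^n$, and hence in $P$. Choose a finite covering of $P$ by affinoid domains $Y_i$ on which $T$ is semianalytic. By theorem \ref{images}, $S$ is piecewise semianalytic.

We use the adic space $X^\ad$ \cite{Hub}. It is quasi-compact, and the sets $V^\ad$, for $V$ an affinoid domain, form a basis of its topology. Finitely many affinoid domains cover $X$ if and only if their adic spaces cover $X^\ad$. A point $\xi\in X^\ad$ has a unique generization $\eta\in X$ of rank one, and $\xi\in U^\ad$ for every affinoid neighbourhood $U$ of $\eta$. Finally, $P^\ad\to X^\ad$ is closed.

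Fix $\xi$. It is enough to find an affinoid domain $V$ such that $\xi\in V^\ad$ and $S\cap V$ is semianalytic in $V$. If $\eta$ is rigid, $S$ is semianalytic at $\eta$ and we are done. Assume that $\eta$ is not rigid.

\emph{Case 1: there are an affinoid domain $V$ with $\xi\in V^\ad$ and a curve $C$ in $V$ containing $\eta$.} By lemma \ref{normalform}, on a small affinoid neighbourhood $U$ of $\eta$, the set $S$ is a boolean combination of semianalytic subsets of $U$ and of curves $C_j$ through $\eta$ in affinoid domains $V_j\subset U$. By lemma \ref{unique}, after shrinking $U$ we have $C_j\cap V=C\cap V_j$. This set is semianalytic in $U\cap V$. So $S\cap U\cap V$ is semianalytic in $U\cap V$.

\emph{Case 2: there is no such curve.} Let $Q_i\subset Y_i$ be given by lemma \ref{generic}. We claim that no point of $Q_i^\ad$ lies above $\xi$. By theorem \ref{images} and (F1), $\pi(Q_i)$ is contained in a finite union of curves $C_j$ in affinoid domains $V_j$. Let $U$ be an affinoid neighbourhood of $\eta$ which meets only those $C_j$ that contain $\eta$. The preimages of the corresponding $V_j$ cover $Q_i\cap\pi^{-1}(U)$, hence also its adic space. A point of $Q_i^\ad$ above $\xi$ would therefore give an index $j$ with $\xi\in V_j^\ad$ and $\eta\in C_j$. This is excluded, which proves the claim.

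So the open set $\bigcup_i(Y_i^\ad\setminus Q_i^\ad)$ contains the fibre above $\xi$. As $P^\ad\to X^\ad$ is closed, it contains the preimage of $V^\ad$ for some affinoid domain $V$ with $\xi\in V^\ad$. By quasi-compactness, $\pi^{-1}(V)$ is covered by finitely many affinoid domains $U_l$, each contained in some $Y_i\setminus Q_i$. Then $S\cap V=V\cap\bigcup_l\pi(T\cap U_l)$ is a boolean domain, hence is semianalytic in $V$.
\end{proof}

\begin{rem}
One cannot replace ``piecewise semianalytic'' by ``rigid-semianalytic'' in theorem \ref{images}. Take $r<1$ in $|k^\times|$ and $f\in k\{r^{-1}t\}$ with $\|f\|<1$ and radius of convergence exactly $r$. Let $\Gamma\subset\B^2$ be the graph of $f$ over $\B_r$, and $\eta\in\Gamma$ the image of the Gauss point. If $\Gamma$ were rigid-semianalytic, the Zariski closures of its pieces would glue, by lemma \ref{unique}, to a curve in a neighbourhood of $\eta$. This is impossible because $\cO_{\B^2,\eta}$ is a field (see the proof of \cite[Proposition 2.4]{Mar}).

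Together with \cite[Propositions 2.4 and 2.6]{Mar}, this determines the whole hierarchy on surfaces. The three inclusions below are strict on $\B^2$.
\begin{align*}
\text{semianalytic}
&\subset\text{locally semianalytic}=\text{overconvergent subanalytic}\\
&\subset\text{rigid-semianalytic}=\text{(locally) strongly subanalytic}\\
&\subset\text{piecewise semianalytic}=\text{image of a semianalytic set}.
\end{align*}
If $\dim X\geq3$, all three equalities fail. Indeed, theorem \ref{pointwise} gives an overconvergent subanalytic set which is not semianalytic at some rigid point, and such a set is not piecewise semianalytic.
\end{rem}

\end{document}
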